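# Deciding Whether a Blowup Is Nonsingular

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $V$ be an integral affine variety over a field $k$, and let $I=(f_0,\dots,f_m)$ be a nonzero ideal of its coordinate ring. In characteristic zero, Moody [1] found an identity of ideals, built from the $f_i$ and their first and second derivatives, which holds if $Bl_IV$ is nonsingular. In the other direction it implies only that the Nash blowup of $Bl_IV$ is nonsingular. He expected that no elementary condition could be both necessary and sufficient.

We show that the answer depends on the number of points at which the $f_i$ are evaluated. With two points there is a necessary and sufficient condition. It uses first derivatives only, and it holds for every foliation and in every characteristic. For smoothness of the blowup itself, it can be written as one explicit integral dependence, without the undetermined exponent of [1]. With one point, we prove Moody's expectation for a precisely defined class of conditions, even when $V$ is the affine plane. We also show that for general foliations the exponent cannot be avoided by using more points.

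## 1. Earlier Work

Let $R$ be the coordinate ring of $V$, with algebra generators $x_1,\dots,x_n$ and fraction field $K$. We assume that $K/k$ is separable, which is automatic if $k$ is perfect. As in [1], a *foliation* is a $K$-linear Lie subalgebra $L\subset \mathrm{Der}_k(K)$. Choose a basis $\delta_1,\dots,\delta_r$ of $L$ preserving $R$. The foliation is *nonsingular* on a birational model $X$ if the $\mathcal O_X$-submodule of $K^r$ generated by the rows $(\delta_1z,\dots,\delta_rz)$, $z\in\mathcal O_X$, is locally free.

Theorem 15 of [1] concerns the condition
$$I^N\mathcal J(I)^{r+2}=I^N\mathcal J(I\mathcal J(I))\quad\text{for some }N,\tag{M}$$
where $\mathcal J$ is recalled below. In characteristic zero, (M) follows from nonsingularity of $L$ on $Bl_IV$, and it implies nonsingularity after a further Gauss blowup. The proof uses an exact criterion derived from [2], that $\mathcal J(I)$ divides a power of $I$, but that criterion involves an unknown ideal as cofactor. In [3] and [4] Moody removed the exponent at the price of changing $I$, still with the extra blowup. Corollary 2 of [5] gives an exact test over $\mathbb C$, with an exponent, when the blowup is known to be normal.

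Our conditions come from metric geometry. Condition (2) below is an algebraic form of Federer's inequality for sets of positive reach [6]. The comparison of limits of chords with limits of tangent planes goes back to Whitney [7]; see [8] for smoothness criteria of this kind. Condition (3) says that the Gauss map is Lipschitz in the sense of Pham and Teissier [9], and Sampaio [10] proved that a complex analytic set whose Nash blowup is bi-Lipschitz is smooth. Thus over $\mathbb C$ the local geometry in Section 4 is close to known results. Our proofs do not depend on them.

## 2. A Toy Theorem

Put $S=R\otimes_kR$. Write $g$ for $g\otimes1$ and $g'$ for $1\otimes g$, and likewise for ideals. A bar over an ideal denotes its integral closure.

Suppose first that $V\subset\mathbb A^3$ is a curve and $I=R$. Let $\mathbf x$ be the position vector and $v=\delta\mathbf x$ the velocity. The entries of a vector generate an ideal, which we denote by parentheses. Condition (M) reads $(v\times\delta v)\subset(v)^3$. We replace the acceleration by a chord.

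**Toy Theorem.** *The curve $V$ is smooth if and only if*
$$\big(v\times(\mathbf x'-\mathbf x)\big)\subset\overline{(v)(\mathbf x'-\mathbf x)^2}.$$

For example, take the complex nodal cubic $x=t^2-1$, $y=tx$, with $\delta=x\,d/dt$. Here $(v)=x\,\mathbb C[t]$ and $(v\times\delta v)\subset x^3\mathbb C[t]$, so (M) holds. Along the arcs $t=1+\epsilon$, $t'=-1+\epsilon$, however, the left side of our inclusion has order $2$ and the right side has order $3$.

For the general statement, let $F$ be the column whose entries are the $f_i$ and the $x_jf_i$. Define:

- $\mathcal J(I)\subset R$, generated by the $(r+1)$-minors of $(F,\delta_1F,\dots,\delta_rF)$;
- $\mathcal D(I)\subset S$, generated by the $2$-minors of $(F',F)$;
- $\mathcal T\subset S$, generated by the $(r+2)$-minors of $(F',F,\delta_1F,\dots,\delta_rF)$.

The first is Moody's ideal. The $S$-span of the rows of $(F',F)$ contains the rows $((x_j'-x_j)f_i',0)$, and hence $(g',g)$ for every $g\in I$. So $\mathcal D(I)$ is generated by all $gh'-hg'$ with $g,h\in I$, and $\mathcal D$ is an operation on ideals.

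**Main Theorem.** *Let $k$ have any characteristic. Put $X=Bl_IV$ and $J=\mathcal J(I)$.*

*(i) $L$ is nonsingular on $X$ if and only if, for some $N$,*
$$(II')^{N+1}\,\mathcal D(J)\subset (II')^N JJ'\,\mathcal D(I).\tag{1}$$

*(ii) Take $L=\mathrm{Der}_k(K)$. Then $X$ is smooth over $k$ if and only if*
$$I^2I'\,\mathcal T\subset\overline{J\,\mathcal D(I)^2}.\tag{2}$$

*(iii) If $L$ is nonsingular on $X$, then*
$$II'\,\mathcal D(J)\subset\overline{JJ'\,\mathcal D(I)}.\tag{3}$$
*The converse holds if $X$ is normal. In characteristic zero, (3) always implies that $L$ is nonsingular on the normalization of $X$.*

The Toy Theorem is a case of (ii). Sections 3–6 prove the Main Theorem, and Sections 7 and 8 prove the negative results.

We use standard facts on integral closure from [11, §6.8]. It can be tested on valuation rings, and in a Noetherian local ring $\bigcap_\nu\overline{B+\mathfrak m^\nu}=\overline B$. We refer to this last fact, and to the usual intersection theorem, as Krull's theorem.

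## 3. The Ideals on the Blowup

Discard any zero generators. Then $X$ is covered by the charts $U_i=\operatorname{Spec}R_i$, where $R_i=R[I/f_i]$. Write $\mathcal O$ for $\mathcal O_{X\times X}$, and $\Delta\subset\mathcal O$ for the ideal of the diagonal.

**1. Lemma.** *Let $A,B$ be ideals of $S$.*

*(a) $A\mathcal O\subset B\mathcal O$ if and only if $(II')^NA\subset(II')^NB$ for some $N$.*

*(b) $A\mathcal O\subset\overline{B\mathcal O}$ if and only if $A\subset\overline B$.*

*Proof.* Since $R_i\otimes R_j=S[II'/f_if_j']$, the product $X\times X$ is the blowup of $V\times V$ along $II'$. Let $\mathcal R$ be the Rees algebra of $II'$. The finite graded module $(A+B)\mathcal R/B\mathcal R$ defines the zero sheaf exactly when it vanishes in large degrees. This is (a). Part (b) follows from the valuative test, because $X\times X\to V\times V$ is proper and birational. ∎

On $U_i$ put $f=f_i$ and $Z=F/f$. One entry of $Z$ is $1$, and its entries generate the $k$-algebra $R_i$. Write $\delta Z$ for the matrix $(\delta_1Z,\dots,\delta_rZ)$. Let $\omega$ be the fractional ideal on $U_i$ generated by the $r$-minors of $\delta Z$. Let $\tau$ be the fractional ideal on $U_i\times U_i$ generated by the $(r+1)$-minors of $(Z'-Z,\delta Z)$.

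Part (a) of the next lemma is in [1, §4].

**2. Lemma.** *(a) $JR_i=f^{r+1}\omega$, and $L$ is nonsingular on $X$ if and only if $J\mathcal O_X$ is invertible.*

*(b) $\mathcal D(I)\mathcal O=II'\Delta$.*

*(c) $\mathcal T\subset I'J$, and $\mathcal T\mathcal O=f^{r+1}f'\tau$ on $U_i\times U_i$.*

*Proof.* Column operations over $K$ turn $(F,\delta F)$ into $f\cdot(Z,\delta Z)$ without changing the maximal minors. The matrix $(Z,\delta Z)$ has a row $(1,0,\dots,0)$, which we use to clear the first column. This gives $JR_i=f^{r+1}\omega$.

The rows of $\delta Z$ generate the module that defines nonsingularity. If it is locally free, then $\omega$ is invertible. Conversely, if $\omega$ is invertible, it is locally generated by one minor, and the corresponding rows form a basis by Cramer's rule. This proves (a).

By the Segre embedding, $F$ defines a locally closed embedding of $X\subset\mathbb A^n\times\mathbb P^m$ in a projective space. The $2$-minors of $(F'/f_j',F/f_i)$ therefore define the diagonal in $U_i\times U_j$. This is (b).

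For (c), expansion along the first column gives $\mathcal T\subset I'J$. On $U_i\times U_i$, the maximal minors of $(F',F,\delta F)$ are $f^{r+1}f'$ times those of $(Z'-Z,Z,\delta Z)$. The latter matrix has a row $(0,1,0,\dots,0)$, which clears the second column. ∎

**3. Proposition.** *$L$ is nonsingular on $X$ if and only if $\mathcal D(J)\mathcal O\subset JJ'\Delta$.*

*Proof.* The inclusion always holds off the diagonal, so we work on $U_i\times U_i$. Put $W=JR_i$. Then $WW'=W\otimes_kW$, and hence
$$WW'/\Delta WW'=W\otimes_{R_i}W.$$
The inclusion says that $g\otimes h=h\otimes g$ in this module for all $g,h\in J$. This holds if $W$ is invertible. Otherwise some $g,h\in J$ are linearly independent in a fibre of $W$, and it fails in that fibre. Now apply Lemma 2(a). ∎

## 4. Chords and Tangent Planes

In this section $L=\mathrm{Der}_k(K)$, so $r=\dim V$.

**4. Proposition.** *An open subset $X^\circ\subset X$ is smooth over $k$ if and only if $I^2I'\mathcal T\mathcal O$ is integral over $J\mathcal D(I)^2\mathcal O$ on $X^\circ\times X^\circ$.*

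*Proof.* By Lemma 2 the condition always holds off the diagonal. On $U_i\times U_i$, after cancelling the nonzerodivisor $(ff')^2$, it reads
$$f^{r+1}\tau\subset\overline{f^{r+1}\omega\Delta^2}.\tag{4}$$

Suppose that $X$ is smooth at $\xi\in U_i$. Choose entries $z_1,\dots,z_r$ of $Z$ whose differentials form a basis of $\Omega_{X/k}$ near $\xi$. For any entry $z$, write $dz=\sum c_j\,dz_j$. Then
$$\delta_lz=\sum c_j\,\delta_lz_j,\qquad z'-z\equiv\sum c_j(z_j'-z_j)\pmod{\Delta^2}.$$
Row operations therefore reduce all but $r$ rows of $(Z'-Z,\delta Z)$ to rows $(e,0,\dots,0)$ with $e\in\Delta^2$. Thus $\tau\subset\omega\Delta^2$, and (4) follows.

For the converse, extend scalars so that $k$ is algebraically closed. The chart becomes a reduced scheme $U$ of pure dimension $r$, embedded by $Z$ in some $\mathbb A^M$. Let $\xi$ be a closed point such that (4) holds near $(\xi,\xi)$.

Let $\Lambda$ be an algebraic closure of $k((t))$, with valuation ring $\mathfrak o$ and valuation $\operatorname{ord}$. The order of a vector is the least order of its entries. Choose an arc $p\in U(k[[t]])$ centred at $\xi$, whose generic point lies in the dense open set where $U$ is smooth, $f\ne0$, and the $\delta_l$ span the tangent space. Let $T\subset\Lambda^M$ be the tangent space at that point. Choose a basis $e_1,\dots,e_r$ of the direct summand $T\cap\mathfrak o^M$ of $\mathfrak o^M$. Its reduction spans an $r$-plane $T_0\subset k^M$.

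We claim that every chord from $p$ has its limiting direction in $T_0$. Let $q\in U(\mathfrak o)$ be centred at $\xi$, with $q\ne p$. Write $q-p=cw$, where $\operatorname{ord}c>0$ and $\operatorname{ord}w=0$. Evaluate (4) at $(p,q)$. Cancel the power of $f(p)$ and the determinant relating the columns of $\delta Z(p)$ to the $e_j$. We obtain
$$\operatorname{ord}c+\operatorname{ord}(w\wedge e_1\wedge\dots\wedge e_r)\ \ge\ 2\operatorname{ord}c.$$
So the reduction of $w$ lies in $T_0$, as claimed.

A general linear projection $\lambda:\mathbb A^M\to\mathbb A^r$ is finite on $U$ and injective on $T_0$. It is then injective on $T$, so $p$ is a reduced point of its fibre over $\Lambda$. By the claim, no other point of $U(\mathfrak o)$ centred at $\xi$ lies in that fibre.

Put $A=\widehat{\mathcal O}_{\mathbb A^r,\lambda(\xi)}$ and $B=\widehat{\mathcal O}_{U,\xi}$. Since $U$ is reduced and pure-dimensional, $k[U]$ is finite and torsion free over $k[\mathbb A^r]$. Hence $B$, a direct factor of $k[U]\otimes_{k[\mathbb A^r]}A$, is finite and torsion free over $A$.

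Use $\lambda(p)$ to form $B\otimes_A\Lambda$. This is a direct factor of the ring of the fibre just considered. Its points are $\mathfrak o$-valued and centred at $\xi$, because $B$ is local and finite over $A$. Therefore $B\otimes_A\Lambda=\Lambda$, and $B$ has rank one over $A$. As $A$ is normal, $B=A$. Thus $U$ is smooth at $\xi$. ∎

## 5. Foliations and Normalization

**5. Proposition.** *Suppose $\mathcal D(J)\mathcal O\subset\overline{JJ'\Delta}$. Then the Gauss blowup $\widetilde X=Bl_{J\mathcal O_X}X\to X$ is finite and bijective. In characteristic zero, $L$ is nonsingular on the normalization of $X$.*

*Proof.* Let $g_0,\dots,g_s$ generate $J$, so that $\widetilde X\subset X\times\mathbb P^s$. Consider the chart of $\widetilde X\times\widetilde X$ where $g_ag_b'$ generates $JJ'$. There the functions
$$(g_ig_j'-g_jg_i')/g_ag_b'$$
are integral over the pullback of $\Delta$. So two geometric points of $\widetilde X$ with the same image in $X$ have the same image in $\mathbb P^s$, and coincide. A proper birational map with this property is finite and bijective.

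Now assume characteristic zero. By bijectivity, each point of $U_i$ has an affine neighbourhood $\operatorname{Spec}A\subset U_i$ over which a single minor $\det(\delta_lz_j)_{1\le l,j\le r}$ generates $\omega\mathcal O_{\widetilde X}$. By finiteness, this minor generates $\omega A^*$, where $A^*$ is the normalization of $A$. Let $\partial_1,\dots,\partial_r$ be the basis of $L$ dual to $dz_1,\dots,dz_r$. It suffices to show that each $\partial=\partial_l$ preserves $A^*$, for then the rows of $z_1,\dots,z_r$ form a basis of the module in question.

By Cramer's rule, $\partial z$ is a minor of $\delta Z$ divided by the chosen minor, up to sign, for each entry $z$ of $Z$. Hence $\partial A\subset A^*$, and the hypothesis gives
$$\partial z-(\partial z)'\in\overline{\Delta\,(A^*\otimes_kA^*)}.\tag{5}$$

Suppose that $\partial$ does not preserve $A^*$. Then it fails to preserve the localization $O$ at some height one prime. Let $t$ be a uniformizer, and let $c\ge1$ be least such that $t^c\partial$ preserves $O$.

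We claim that $t^c\partial t$ is a unit. Otherwise $t^c\partial$ induces a derivation of the residue field which kills the image of $A$. Since $A^*$ is finite over $A$, this derivation is zero, contradicting the minimality of $c$.

By Zariski's lemma on derivations [12, Lemma 4], we can now write $\widehat O=E[[t]]$, with $k\subset E$ and $\partial=(\text{unit})\,t^{-c}\,d/dt$. Formal integration gives a series $\sigma$ of order $c+1$ with $\partial\sigma=1$. After enlarging $E$ and changing the parameter, we may take $\sigma=t^{c+1}$.

Let $\phi$ be the $E$-automorphism $t\mapsto\zeta t$, where $\zeta^{c+1}=1$ and $\zeta\neq1$. It commutes with $\partial=d/d\sigma$. It moves every element of order one, so it does not fix $K$. Consequently
$$\mu=\min_z\operatorname{ord}(z-\phi z)$$
is finite and positive. For an entry $z$ attaining the minimum,
$$\operatorname{ord}(\partial z-\phi\,\partial z)=\operatorname{ord}\partial(z-\phi z)=\mu-c-1<\mu.$$
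This contradicts (5) under the homomorphism $g\otimes h\mapsto g\,\phi(h)$. ∎

## 6. The Main Theorem

*Proof of the Main Theorem.* By Lemmas 1(a) and 2(b), and because $II'\mathcal O$ is invertible, (1) holds for some $N$ exactly when $\mathcal D(J)\mathcal O\subset JJ'\Delta$. So (i) follows from Proposition 3. Part (ii) follows from Lemma 1(b) and Proposition 4.

In the same way, (3) is equivalent to the hypothesis of Proposition 5. By Proposition 3, it holds if $L$ is nonsingular on $X$. If it holds and $X$ is normal, then the finite birational map $\widetilde X\to X$ is an isomorphism. So $J\mathcal O_X$ is invertible and $L$ is nonsingular on $X$. The last assertion of (iii) is in Proposition 5. ∎

The absence of an exponent in (2) allows us to pass to limits.

**6. Corollary.** *Let $k$ be algebraically closed and let $v\in V$ be a closed point. Suppose that $f^{(\nu)}_i\to f_i$ in the $\mathfrak m_v$-adic topology for each $i$. If the blowup of each $(f_0^{(\nu)},\dots,f_m^{(\nu)})\neq 0$ is smooth along the fibre over $v$, then so is $Bl_IV$.*

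*Proof.* By properness, Lemma 1(b) and Proposition 4, smoothness along this fibre is equivalent to (2) in the local ring at $(v,v)$. The generators on both sides converge, so Krull's theorem applies. ∎

## 7. Conditions in One Point

In this section and the next, $k$ is algebraically closed.

Fix $n,m,r$. An *expression in $q$ points* is a polynomial over $k$ in symbols for the $x_j$, the $f_i$ and their iterated derivatives under the $\delta_l$, with one set of symbols for each factor of $R^{\otimes q}$. A *basic condition* is a statement in $R^{\otimes q}$ of one of three forms:

- **(Lin)** $a$ is a linear combination of $b_1,\dots,b_s$, where these are fixed columns of expressions;
- **(Int)** $a\in\overline{(b_1,\dots,b_s)}$, for fixed expressions;
- **(Rad)** $a\in\sqrt{(b_1,\dots,b_s)}$, for fixed expressions.

An *elementary condition* is a finite Boolean combination of basic conditions. For instance, (M) with a fixed $N$ is elementary in one point, and (2) is elementary in two points.

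Take $V=\mathbb A^2$, with $\delta_1=\partial/\partial x$ and $\delta_2=\partial/\partial y$. Let $P$ be the affine space of quadruples $f$ of binary forms of degree $d\ge3$. Let $H\subset P$ be the closure of the set of $f$ such that $f(p)\wedge f(p_1)=0$ for some $p\ne p_1$ in $\mathbb P^1$. The quadruples without base points which embed $\mathbb P^1$ in $\mathbb P^3$ form an open set disjoint from $H$. We call them embeddings.

**7. Lemma.** *$H$ is an irreducible hypersurface of degree at least $\binom{d-1}2$. The blowup of $(f)$ is smooth for general $f\in P$ and singular for general $f\in H$.*

*Proof.* The $4\times2$ matrices of rank at most one form an irreducible variety of codimension three. So the triples $(p,p_1,f)$ above form an irreducible variety of dimension $\dim P-1$.

General projection of the rational normal curve gives $(f_0,f_1,f_2)$ parametrizing a plane curve of degree $d$ with $\binom{d-1}2$ nodes and no other singularities [13, IV.3]. Each node gives a hyperplane of forms $f_3$ for which $f$ still identifies its two preimages. These hyperplanes are distinct, since four points impose independent conditions on forms of degree $d$. Off them, $f$ is an embedding. On them, the set of pairs $(p,p_1)$ is finite and nonempty. This proves the first assertion.

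Let $Y=Bl_0\mathbb A^2\subset\mathbb A^2\times\mathbb P^1$. If $f$ has no base point, then $1\times f$ restricts to a finite birational map $Y\to Bl_{(f)}\mathbb A^2$. For an embedding it is an isomorphism. For general $f\in H$ it is not injective, so its target is not normal. ∎

Let $\eta$ and $\theta$ be the generic points of $P$ and $H$. Fix $\kappa\ge1$ and assume $d\ge\kappa+2$. Let $\mathcal E\to\mathbb P^1$ be the total space of the bundle of $\kappa$-jets of sections of $\mathcal O(d)^{4}$. Evaluation $\mathbb P^1\times P\to\mathcal E$ is a surjection of vector bundles. For a scheme $Z$ over $\mathcal E$, put
$$Z^+=Z\times_{\mathcal E}(\mathbb P^1\times P).$$
This is an affine-space bundle over $Z$, and it maps to $P$.

**8. Lemma.** *Let $Z$ be an irreducible quasi-projective variety over $\mathcal E$.*

*(a) The generic point of $Z^+$ does not lie over $\theta$.*

*(b) If $Z_0\subset Z$ is dense and open, then $(Z_0^+)_\theta$ is dense in $Z^+_\theta$.*

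*(c) $Z^+_\eta$ is empty if and only if $Z^+_\theta$ is empty.*

*Proof.* Call a jet degenerate if its part of order at most one, a $4\times2$ matrix, has rank at most one. The quadruples with a degenerate jet somewhere form a set of codimension at least two in $P$.

On the other hand, a general $f$ with a given nondegenerate jet at $z$ is an embedding. Indeed, since $d\ge\kappa+2$, failure to have rank two on a length two subscheme other than $2z$ has codimension three among such $f$. These subschemes form a family of dimension two. So the image of $Z^+$ either has codimension at least two or contains an embedding. This proves (a).

By the principal ideal theorem and (a), a generic point of $Z^+_\theta$ has codimension one in $Z^+$. If it lay in $(Z\setminus Z_0)^+$, it would be the generic point of a component of that set, contrary to (a). This proves (b).

If $Z^+_\theta\ne\emptyset$, then the closure of the image of $Z^+$ is irreducible and, by (a), strictly contains $H$. So it is $P$. Conversely, suppose that $Z^+$ dominates $P$. Embed $Z$ as a dense open subset of a variety $Z_1$ projective over $\mathcal E$. Then $Z_1^+\to P$ is proper and dominant, hence surjective, and (b) gives $Z^+_\theta\ne\emptyset$. ∎

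**9. Theorem.** *In any characteristic, no elementary condition in one point characterizes smoothness of the blowup of $\mathbb A^2$ along $(f_0,f_1,f_2,f_3)$. More precisely, for all large $d$, a given elementary condition has the same truth value at a general point of $P$ and at a general point of $H$.*

*Proof.* It suffices to treat one basic condition. Let $\kappa\geq1$ bound the order of its derivatives. We compare its truth values over the fields $k(\eta)$ and $k(\theta)$. By generic flatness and Chevalley's theorem, applied to the descriptions below, these are also its values at general closed points.

Put $G=Y\times_{\mathbb P^1}\mathcal E$, so that $G^+=Y\times P$. Along the line in $\mathbb A^2$ corresponding to $z\in\mathbb P^1$, the derivatives of $f$ of order at most $\kappa$ depend linearly on the $\kappa$-jet of $f$ at $z$. Thus every expression of order at most $\kappa$ is the pullback of a regular function on $G$.

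*Condition (Rad).* Apply Lemma 8(c) to the components of $\{b_1=\dots=b_s=0,\ a\ne0\}\subset G$. In particular, an expression of order at most $\kappa$ vanishes identically at $\eta$ if and only if it does so at $\theta$.

*Condition (Int).* We may assume $a\ne0$. Clearing denominators shows that $a$ is integral over $(b_1,\dots,b_s)$ exactly when the $b_i/a$ generate the unit ideal of $R[b_1/a,\dots,b_s/a]$. Equivalently, the closure of the graph of $(b_i/a)$ misses $\mathbb A^2\times0$. By properness we may replace $\mathbb A^2$ by $Y$.

Let $\Gamma\subset G\times\mathbb A^s$ be the closure of the graph over $G$. The fibres of $\Gamma^+$ over $\eta$ and $\theta$ are, as sets, the closures of the respective graphs; for $\theta$ this is Lemma 8(b). Now apply Lemma 8(c) to the components of $\Gamma\cap(G\times0)$.

*Condition (Lin), away from the origin.* Work on the part of $G$ over $\mathbb A^2\setminus0$. Let $\mathcal M$ be the cokernel of the matrix $(b_1,\dots,b_s)$, and let $\mathcal Q\subset\mathcal M$ be generated by $a$. The associated points of the pullback of $\mathcal M/\mathcal Q$ are generic points of varieties $Z^+$. By Lemma 8(a), none lies over $\theta$. So this pullback is flat over the discrete valuation ring $\mathcal O_{P,\theta}$.

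It follows that $\mathcal Q\to\mathcal M$ remains injective on the fibres over $\eta$ and $\theta$. At either point, therefore, (Lin) holds off the origin exactly when $(\operatorname{Supp}\mathcal Q)^+$ has empty fibre. By Lemma 8(c), this happens at both points or at neither. We may assume that it happens at both.

*Condition (Lin), at the origin.* The same minors of $(b_1,\dots,b_s)$ vanish identically at $\eta$ and at $\theta$. If the rank is zero, then $a=0$ at both and we are done. Otherwise choose a nonzero minor $c$ of the largest size $\rho$. As $a$ lies in the span of the $b_i$ over the function field, we may discard all rows except those of $c$. Each column $ce_j$, with $e_j$ a standard basis vector, is then a combination of the $b_i$. Adjoin these columns to the system.

Make a linear change of coordinates over $k$ so that $c$ is monic in $y$, up to a scalar, at both $\eta$ and $\theta$. It remains to compare solvability over $\ell[x]_{(x)}[y]$ for $\ell=k(\eta)$ and $\ell=k(\theta)$.

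All entries have degree at most some $D=O(d)$ in $x,y$. Reducing the coefficients of the original $b_i$ modulo $c$ shows that a solvable system has a solution of degree at most $2D$ in $y$. Comparing powers of $y$ thus gives an equivalent system $\mathsf Mw=\mathsf a$ over $\ell[x]_{(x)}$, with at most $\rho(3D+1)$ rows. Its entries are polynomials in $x$ and the coordinates of $P$, the same polynomials for both fields. Their degree in the coordinates of $P$ is bounded independently of $d$.

Over a discrete valuation ring, such a system is solvable exactly when $\mathsf M$ and $(\mathsf M,\mathsf a)$ have the same ideals of minors of each size. Each minor has the form $\sum_j\psi_jx^j$, where the $\psi_j$ are polynomials on $P$ of degree $O(d)$. For large $d$ this degree is less than $\deg H$, by Lemma 7. So no nonzero $\psi_j$ vanishes on $H$. Every minor therefore has the same order in $x$ at $\eta$ and at $\theta$, and the two truth values agree. ∎

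Allowing an undetermined exponent, as in (M), does not make a system of ideal inclusions exact either. In the next theorem we admit every $K$-basis of $L$, as in [1, §7], so expressions generate fractional ideals.

**10. Theorem.** *Let $\operatorname{char}k=0$. Consider finitely many conditions "$I^NA\subset I^NB$ for some $N$" on curves $V\subset\mathbb A^3$, where $A$ and $B$ are generated by fixed finite lists of expressions in one point. If they hold whenever $Bl_IV$ is smooth, then they also hold for some nodal curve with $I=R$.*

*Proof.* Take all $f_i=1$. The conditions become memberships $a\in(b_1,\dots,b_s)$, where $a$ and the $b_i$ lie in the polynomial ring $\mathcal P$ on the symbols $\delta^ix_j$, $0\le i\le\kappa$, with $\kappa\geq1$.

By the dimension count in Lemma 8, any finite jet of an immersion extends to a polynomial embedding $\mathbb A^1\to\mathbb A^3$. For $\delta=d/dt$, we can arrange that finitely many given nonzero elements of $\mathcal P$ do not vanish identically on it. In particular, if all $b_i$ are zero then so is $a$. We may therefore assume $s\ge1$ and all $b_i\neq0$.

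Let $V$ be the image of a general polynomial map $\mathbf x(t)$ of large degree with $\mathbf x(0)=\mathbf x(1)$, and let $\delta=d/dt$. Then $R=\{g\in k[t]:g(0)=g(1)\}$. Approximation by embeddings and Krull's theorem prove each membership away from the node. Let $O$ be the local ring of the node and $O^*$ its normalization. By generality, the $b_i$ are units of $O^*$.

Suppose some $b_i/b_1\in\operatorname{Frac}\mathcal P$ is not in $k(x_1,x_2,x_3)$. Then it takes different values at $t=0$ and $t=1$. So $Ob_1+Ob_i=O^*$, which contains $a$.

Otherwise write $b_i/b_1=\beta_i/\beta_1$ with $\beta_i\in k[x_1,x_2,x_3]$, and put $c=a\beta_1/b_1$. By hypothesis, $c$ is regular on every smooth curve, for every $\delta$ for which $b_1\ne0$. It suffices to show that $c\in k[x_1,x_2,x_3]$, since $\beta_1$ is a unit at the general node.

If $c$ had a nonconstant denominator in lowest terms, we could choose an immersive jet at which the denominator vanishes and the numerator does not. Extending it to an embedding would give a pole. So $c\in\mathcal P$, and we may assume $c\ne0$.

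Give $\delta^ix_j$ weight $i$. Fix an embedding on which the top weight parts of $c$ and $b_1$ are nonzero for $d/dt$, and now take $\delta=t^{-M}d/dt$. A polynomial of pure weight $w$ becomes $t^{-w(M+1)}$ times a polynomial in $M$ and $t$. For the two top weight parts this polynomial is nonzero, as one sees by setting $M=0$. So for large $M$ we have $b_1\ne0$, and $c$ has order $-wM+O(1)$ at $t=0$, where $w$ is its top weight. Hence $w=0$, as required. ∎

## 8. The Exponent for General Foliations

It is natural to ask for a condition like (2) that is exact for every foliation on every blowup. No system of basic conditions in a fixed number of points achieves this, even an infinite one.

**11. Theorem.** *For each $q\ge1$ there are a threefold $V\subset\mathbb A^4$, an ideal $I=(f_0,f_1)$ and a vector field $\delta$ with the following properties. The foliation $K\delta$ is singular on $Bl_IV$. Nevertheless, these data satisfy every basic condition in $q$ points that holds whenever the foliation is nonsingular on the blowup.*

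*In particular, the exponent in (1) cannot be bounded in terms of $n,m,r$.*

*Proof.* Choose distinct $c_0,\dots,c_q\in k$, and put $x=\prod(t-c_i)$ and $y=x^2t$. Then $1,t,\dots,t^q$ is a basis of $k[t]$ over $k[x]$, and
$$A=k[x,y]=\bigoplus_{j=0}^qk[x]\,x^{2j}t^j,\qquad A_1=k[x,xt]=\bigoplus_{j=0}^qk[x]\,x^jt^j.$$
The plane curve $C=\operatorname{Spec}A$ is smooth away from the origin. Let $V=\operatorname{Spec}A[u,w]$ and $I=(x,y)$. Since $y/x$ is integral over $A$, we have $Bl_IV=\operatorname{Spec}A_1[u,w]$.

For $g\in k[t]$, the derivation
$$\delta_g=x^{2q}(\partial/\partial u+g\,\partial/\partial w)$$
preserves $R$. Its foliation is nonsingular on the blowup exactly when the fractional ideal $(1,g)$ is invertible there. As $g$ is integral, this means $g\in A_1$. We take $g=x^{q-1}t^q\notin A_1$, so that
$$\delta=x^{2q}\,\partial/\partial u+x^{q-1}y^q\,\partial/\partial w.\tag{6}$$

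Consider a necessary condition of type (Int) or (Rad). It can be tested at the closed points of the normalization $(\mathbb A^3)^q$ of $V^q$. The $t$-coordinates $t_1,\dots,t_q$ of such a point omit one of the $c_i$, say $c_0$. By Nakayama's lemma, the ring $k[t]/\prod_{i\geq1}(t-c_i)^\nu$ is spanned over $k[x]$ by $1,\dots,t^{q-1}$. So $g$ has the same image there as some $g_\nu\in A_1$.

By adding an element of $x^{\nu+q}k[t]\subset A_1$, we can make $g_\nu$ agree with $g$ to order $\nu$ at all the $t_i$. The condition holds for $\delta_{g_\nu}$, and its expressions converge at our point to those for $\delta_g$. It therefore holds for $\delta_g$: for (Rad) compare values, and for (Int) use Krull's theorem.

Now consider a necessary condition of type (Lin), and a closed point of $V^q$ lying over $(p_1,\dots,p_q)\in C^q$. Let $\Phi$ be the equation of $C$. For each $\nu\ge2$, Bertini's theorem gives an irreducible plane curve $C_\nu=\{\Phi_\nu=0\}$ of large degree such that:

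- $C_\nu$ is smooth except for an ordinary $\nu$-fold point at the origin;
- $\Phi_\nu\equiv\Phi\pmod{\mathfrak m_{p_i}^\nu}$ for each $p_i$ other than the origin.

On $C_\nu\times\mathbb A^2$ take the ideal $(x,y)$ and the vector field (6). The blowup of $C_\nu$ at the origin is a smooth curve, so $(x^{2q},x^{q-1}y^q)$ is invertible on it. Thus the foliation is nonsingular on the blowup, and our linear system is solvable on $(C_\nu\times\mathbb A^2)^q$.

For every $i$, whether or not $p_i$ is the origin, we have $\Phi_\nu\in(\Phi)+\mathfrak m_{p_i}^\nu$. The system is therefore solvable on $V^q$ modulo the $\nu$-th power of the maximal ideal of our point. By Krull's theorem it is solvable in the local ring. Since the point was arbitrary, it is solvable in $R^{\otimes q}$.

Finally, for fixed $N$, the inclusion (1) is a system of conditions (Lin) in two points. This gives the last assertion. ∎

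## 9. Consequence for Nash Blowups

Take $L=\mathrm{Der}_k(K)$. Following [1], put $J_0=R$ and $J_{i+1}=J_i\mathcal J(J_i)$. By Lemma 2(a), $V_i=Bl_{J_i}V$ is the $i$-th iterated Nash blowup of $V$. In characteristic zero, (M) locates the first smooth $V_i$ to within one step. Part (ii) of the Main Theorem locates it exactly.

**12. Corollary.** *In every characteristic, $V_i$ is smooth if and only if (2) holds for $I=J_i$.*

In positive characteristic this is stronger than saying that the tower stops, since the Nash blowup of a singular variety can be an isomorphism [14]. A smooth $V_i$ need not exist: counterexamples are known in every dimension at least four [15].

## References

1. J. A. Moody, *On resolving singularities*, J. London Math. Soc. 64 (2001); arXiv:math/0102100.
2. J. A. Moody, *Divisibility of ideals and blowing up*, Illinois J. Math. 45 (2001), 163–165.
3. J. A. Moody, *Gaussian curvature and blowing up*, arXiv:math/0203043.
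4. J. A. Moody, *Finite generation and the Gauss process*, arXiv:math/0406175.
5. J. A. Moody, *Functorial affinization of Nash's manifold*, arXiv:1004.2234.
6. H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).
7. H. Whitney, *Local properties of analytic varieties*, in Differential and Combinatorial Topology, Princeton, 1965.
8. A. G. Rocha and J. E. Sampaio, *On smoothness, tangent cones, and the metric geometry of definable sets*, arXiv:2507.14950.
9. F. Pham and B. Teissier, *Fractions lipschitziennes d'une algèbre analytique complexe et saturation de Zariski*, École Polytechnique, 1969.
10. J. E. Sampaio, *Real and bi-Lipschitz versions of the Theorem of Nobile*, arXiv:2502.20631.
11. C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge, 2006.
12. O. Zariski, *Studies in equisingularity I*, Amer. J. Math. 87 (1965).
13. R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
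14. A. Nobile, *Some properties of the Nash blowing-up*, Pacific J. Math. 60 (1975).
15. F. Castillo, D. Duarte, M. Leyton-Álvarez and A. Liendo, *Nash blowup fails to resolve singularities in dimensions four and higher*, arXiv:2409.19767.
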